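\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qB}{q_B}
\newcommand{\NG}{N_\Gamma}
\newcommand{\sm}{\setminus}

\title[Sharp gaps and extremal multigraphs for $B$-colorings]
{The sharp gap for $B$-colorings of degenerate graphs, and the extremal multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\qB(G)$ be the least number of colors in a proper edge-coloring of $G$ under which all $4$-cycles are rainbow. We prove that, for all integers $3\le d\le\Delta$, every simple $d$-degenerate graph $G$ with $\Delta(G)\le\Delta$ and no copy of $K_{d,\Delta}$ satisfies
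\[
  \qB(G)\le d(\Delta-1).
\]
Equality holds for $K_{d,\Delta-1}$. Hu, Kong, and Wang proved the case $d=\Delta$; for $d<\Delta$ their bound was $d\Delta-1$, or $3\Delta-2$ when $d=3$.

For every $\Delta\ge3$, we also determine the connected loopless multigraphs of maximum degree $\Delta$ with $\qB(G)=\Delta(\Delta-1)$. They are the multigraphs other than $K_{\Delta,\Delta}$ that contain $K_{\Delta-1,\Delta}$, the multigraph obtained by doubling a perfect matching of $K_{\Delta-1,\Delta-1}$, and the graphs $K_4$ (for $\Delta=3$) and $K_{2,2,2}$ (for $\Delta=4$). This settles both problems posed by Hu, Kong, and Wang.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two distinct edges of a graph $G$ \emph{conflict} if they share an endpoint or are opposite edges of a $4$-cycle. A \emph{$B$-coloring} gives different colors to conflicting edges, and $\qB(G)$ is the least number of colors for which one exists. In other words, $\qB(G)$ is the chromatic number of the \emph{conflict graph} $\Gamma_B(G)$, whose vertex set is $E(G)$. The notion is due to Gy\'arf\'as and S\'ark\"ozy \cite{GS}, who related it to the $(7,4)$-conjecture of Brown, Erd\H{o}s, and S\'os.

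Much of the literature concerns planar graphs \cite{GMRS,HKX,Jiang,MRS,Vuolo}; see \cite{LYS} for classes defined by bipartite exclusions. For a connected simple graph $G\ne K_{\Delta,\Delta}$ of maximum degree $\Delta$, results on more restrictive colorings give $\qB(G)\le\Delta^2-1$ when $\Delta\ge3$ \cite{BRS,LL}, and $\qB(G)\le\Delta(\Delta-1)$ when $G$ is bipartite and $\Delta\ge4$ \cite{BRS}. Hu, Kong, and Wang \cite[Theorem~1.3]{HKW} proved the following sharp gap theorem, crediting the subcubic case to Xue, Hu, and Kong.

\begin{theorem}[Hu, Kong, and Wang]\label{thm:HKW}
Let $\Delta\ge3$. A loopless multigraph $G$ with $\Delta(G)\le\Delta$ satisfies $\qB(G)\le\Delta(\Delta-1)$ unless one of its components is $K_{\Delta,\Delta}$.
\end{theorem}

A graph is \emph{$d$-degenerate} if it has no subgraph of minimum degree greater than $d$. It is also shown in \cite{HKW} that, for $d\le\Delta$, a simple $d$-degenerate graph with $\Delta(G)\le\Delta$ has $\qB(G)\le d\Delta$, with equality exactly when it contains $K_{d,\Delta}$. The inequality was obtained by Jiang \cite{Jiang} as well. Following \cite{HKW}, let $M_d(\Delta)$ be the largest value of $\qB$ on the graphs of this class that do not contain $K_{d,\Delta}$. That paper gives
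\[
  d(\Delta-1)\le M_d(\Delta)\le d\Delta-1,\qquad
  M_2(\Delta)=2\Delta-1,\qquad M_3(\Delta)\le3\Delta-2,
\]
and asks for the value of $M_d(\Delta)$ when $3\le d<\Delta$ \cite[Problem~4.1]{HKW}. Our main result answers this question in the whole range.

\begin{theorem}[Degenerate gap theorem]\label{thm:main}
Let $d$ and $\Delta$ be integers with $3\le d\le\Delta$. If $G$ is a simple $d$-degenerate graph with $\Delta(G)\le\Delta$ and no copy of $K_{d,\Delta}$, then
\[
  \qB(G)\le d(\Delta-1).
\]
\end{theorem}

The edges of $K_{d,\Delta-1}$ pairwise conflict, so $M_d(\Delta)=d(\Delta-1)$ for all $3\le d\le\Delta$. The value of $M_2(\Delta)$ shows that the theorem fails for $d=2$. When $d<\Delta$, it also fails for multigraphs (Remark~\ref{rem:multi}). The case $d=\Delta$ is Theorem~\ref{thm:HKW} for simple graphs. The case $d=\Delta-1$ gives a second gap, because a connected graph with $\Delta(G)\le\Delta$ that is not $\Delta$-regular is $(\Delta-1)$-degenerate.

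\begin{corollary}\label{cor:second}
Let $\Delta\ge4$, and let $G$ be a connected simple graph with $\Delta(G)\le\Delta$ that is not $\Delta$-regular. If $G$ has no copy of $K_{\Delta-1,\Delta}$, then $\qB(G)\le(\Delta-1)^2$.
\end{corollary}

Our second result describes the equality cases of Theorem~\ref{thm:HKW}, as requested in \cite[Problem~4.2]{HKW}. Let $R_\Delta$ be the $\Delta$-regular multigraph obtained from $K_{\Delta-1,\Delta-1}$ by doubling each edge of a perfect matching.

\begin{theorem}\label{thm:extremal}
Let $\Delta\ge3$, and let $G\ne K_{\Delta,\Delta}$ be a connected loopless multigraph with $\Delta(G)\le\Delta$. Then $\qB(G)=\Delta(\Delta-1)$ if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ contains a copy of $K_{\Delta-1,\Delta}$;
\item $G\cong R_\Delta$;
\item $\Delta=3$ and $G\cong K_4$, or $\Delta=4$ and $G\cong K_{2,2,2}$.
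\end{enumerate}
\end{theorem}

Both proofs start from an observation in \cite[Section~2]{HKW}: a critical subgraph of $\Gamma_B(G)$ forces an almost complete bipartite graph around an edge at a vertex of small degree. For Theorem~\ref{thm:main} we recolor this bipartite graph. As in the usual proofs of Brooks' theorem, the aim is to give one color to two nonconflicting edges, and we free such a color by the alternating-path method of matching theory. To control the colors forbidden from outside, we examine the first three layers obtained by repeatedly deleting all vertices of degree at most $d$. The use of two such layers is familiar from strong edge-coloring \cite{CN}. For Theorem~\ref{thm:extremal}, we reduce a counterexample to the prism or to $K_{\Delta+1,\Delta+1}$ minus a perfect matching, and color these graphs directly.

All graphs and multigraphs are finite and loopless, and copies need not be induced. We write $N(v)$ for the set of neighbors of $v$ and $\deg(v)$ for the number of edges at $v$. A \emph{false-twin class} is a maximal set of vertices with the same neighborhood. For vertex sets $X$ and $Y$, possibly overlapping, $E(X,Y)$ is the set of edges with one end in $X$ and the other in $Y$. We say that $X$ is \emph{complete} to $Y$ if every vertex of $X$ is adjacent to every vertex of $Y$. Braces around singletons are often omitted, and $[k]=\{1,\dots,k\}$.

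\section{Conflict neighborhoods and critical sets}\label{sec:prelim}

For an edge $e$ of a multigraph $G$, let $\NG[e]$ consist of $e$ and the edges that conflict with it. Directly from the definition,
\begin{equation}\label{eq:nbhd}
  \NG[xy]=E\bigl(N(x),N(y)\bigr).
\end{equation}

Fix a positive integer $k$. A \emph{coloring} of a set $J\subseteq E(G)$ is a map $J\to[k]$ that gives different colors to edges that conflict in $G$. We call $J$ \emph{critical} if it has no coloring but all its proper subsets do. A critical set induces a connected subgraph of $\Gamma_B(G)$, and
\begin{equation}\label{eq:critical}
  |\NG[e]\cap J|\ge k+1\qquad\text{for every }e\in J.
\end{equation}
If $\qB(G)>k$, then a critical set $J$ exists. Deleting the vertices that meet no edge of $J$ does not change the conflicts within $J$. After passing to an induced subgraph, we may therefore assume that $J$ is \emph{spanning}, meaning that it covers every vertex. In that case $G$ is connected.

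We also need the following edge count.

\begin{lemma}\label{lem:count}
Let $G$ be a simple $d$-degenerate graph, and let $X,Y\subseteq V(G)$ satisfy $|X|,|Y|\ge d$. Then
\[
  \sum_{x\in X}|N(x)\cap Y|\le d\bigl(|X|+|Y|-d\bigr).
\]
\end{lemma}

\begin{proof}
The sum counts the edges of the bipartite graph $G'$ on disjoint copies of $X$ and $Y$, with adjacency inherited from $G$. Order $V(G)$ so that each vertex has at most $d$ later neighbors, and replace each vertex by its copies. The resulting order shows that $G'$ is $d$-degenerate. Its last $2d$ vertices span at most $d^2$ edges, and each earlier vertex contributes at most $d$ more.
\end{proof}

\section{Proof of the degenerate gap theorem}\label{sec:main}

Throughout this section, $G$ is a counterexample to Theorem~\ref{thm:main}. Put
\[
  r=\Delta-d,\qquad k=d(\Delta-1)=rd+d(d-1).
\]
We may assume that $G$ has a spanning critical set $J$.

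\subsection{Roots and their deficits}

Call a vertex \emph{low} if its degree is at most $d$, and let $S\ne\varnothing$ be the set of low vertices. A \emph{root} is an ordered pair $(v,u)$ with $v\in S$ and $vu\in J$. Every low vertex is the first entry of a root. By \eqref{eq:nbhd} and \eqref{eq:critical}, a root satisfies $\deg(v)\deg(u)>d(\Delta-1)\ge(d-1)\Delta$. Hence $\deg(v)=d$ and $\deg(u)=\Delta$.

Given a root $(v,u)$, write
\[
  e=vu,\qquad U=N(v),\qquad Y=N(u),\qquad H=E(U,Y)\cap J=\NG[e]\cap J,
\]
and put
\[
  D=\sum_{x\in U}|Y\sm N(x)|,\qquad p=|H|-k-1\ge0.
\]
We call $D$ the \emph{deficit} of the root. Since $|H|\le|E(U,Y)|\le d\Delta-D$, we have
\begin{equation}\label{eq:Dp}
  D+p\le d-1,
\end{equation}
and equality implies that $E(U,Y)\subseteq J$ and $|E(U,Y)|=d\Delta-D$.

\begin{lemma}\label{lem:disjoint}
For every root, $U\cap Y=\varnothing$.
\end{lemma}

\begin{proof}
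Suppose that $u'\in U\cap Y$. Split $U\sm\{u'\}$ into $U_1=(U\cap N(u'))\sm Y$ and the remainder $U_2$. Since $\deg(u')\le|Y|$, we have $|Y\sm N(u')|\ge|U_1|$. For $x\in U_2$, the set $Y\sm N(x)$ contains $x$ or $u'$. Thus $D\ge d-1$, so equality holds in all these estimates and in \eqref{eq:Dp}.

Suppose that $U\cap Y$ contains a second vertex $x$. If $xu'$ is an edge, then it is counted twice in $\sum_{x'\in U}|N(x')\cap Y|=d\Delta-D$. Otherwise $x\in U_2$ contributes at least $2$ to $D$. Both contradict equality, so $U\cap Y=\{u'\}$. As $E(U,Y)\subseteq J$, the pair $(v,u')$ is also a root, and the same argument gives $U\cap N(u')=\{u\}$. It follows that $Y\sm N(x)=\{u'\}$ for every $x\in U\sm\{u\}$. Hence $Y'=Y\sm\{u'\}$ is complete to $U$, and $N(u')=Y'\cup\{u\}$.

Let $m$ be the number of edges of $G[Y']$. Then $|\NG[uu']|=2\Delta-1+m$. Since $uu'\in E(U,Y)\subseteq J$, \eqref{eq:critical} gives $m\ge(d-2)(\Delta-1)$. On the other hand, $G[Y']$ has at most $d$ nonisolated vertices, since otherwise these vertices and $U$ would span a subgraph of minimum degree greater than $d$. Each of them has at most $\min\{r,d-1\}\le(\Delta-1)/2$ neighbors in $Y'$. Therefore $m\le d(\Delta-1)/4<(d-2)(\Delta-1)$, a contradiction.
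\end{proof}

By Lemma~\ref{lem:disjoint}, $|E(U,Y)|=d\Delta-D$, and so
\begin{equation}\label{eq:outside}
  |E(U,Y)\sm J|=d-1-D-p.
\end{equation}
Lemma~\ref{lem:count}, applied to $U\cup Z$ and $Y$, gives
\begin{equation}\label{eq:Z}
  |E(Z,Y)|\le d|Z|+D\qquad\text{for every }Z\subseteq V(G)\sm U.
\end{equation}
We attach three more sets to the root:
\[
  A=\{x\in U: Y\subseteq N(x)\},\qquad
  W=\{y\in Y: U\subseteq N(y)\},\qquad C=W\sm S.
\]
The set $A$ is the false-twin class of $u$. Every vertex of $W\cap S$, including $v$, has neighborhood $U$. Since $G$ has no $K_{d,\Delta}$,
\begin{equation}\label{eq:AW}
  d-D\le|A|\le d-1,\qquad \Delta-D\le|W|\le\Delta-1.
\end{equation}

\subsection{A recoloring lemma}

Fix a root and a coloring $\varphi$ of $J\sm\{e\}$. Since $\varphi$ does not extend to $e$, all $k$ colors occur on the $k+p$ edges of $H\sm\{e\}$. The set $M$ of colors that occur there more than once thus has size at most $p$. An edge of $H\sm\{e\}$ is \emph{solitary} if its color is not in $M$. Each color outside $M$ belongs to exactly one solitary edge. By \eqref{eq:outside}, for every $t\ge1$,
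\begin{equation}\label{eq:star}
  \text{a star of $d-1-D+t$ edges in $E(U,Y)\sm\{e\}$ has at least $t$ solitary edges.}
\end{equation}

For $h\in H$, let $L(h)$ be the set of colors that do not occur on $\NG[h]\cap(J\sm H)$. For $y\in Y$, let $L_y$ be the set of colors that do not occur on $E(N(y)\sm U,Y)$, and put $L_0=\bigcap_{y\in Y}L_y$. By \eqref{eq:nbhd}, $L(h)=L_y$ for every $h\in E(A,y)\cap J$. If $y\in W\cap S$, then $L_y=[k]$. A color is missing from $L_0$ exactly when it occurs on an edge that meets $Y$ and is not in $E(U,Y)$. There are at most $\sum_{y\in Y}\deg(y)-(d\Delta-D)$ such edges, whence
\begin{equation}\label{eq:L0}
  |L_0|\ge k-r|Y\sm S|-D.
\end{equation}

A \emph{split pair} is a pair $(f,g)$ of solitary edges with $f\in E(x,Y)$ and $g\in E(A,y)$, where $x\in U$ and $y\in Y$ are nonadjacent. These edges do not conflict, because $\NG[g]=E(N(y),Y)$ and $x\notin N(y)\cup Y$. By \eqref{eq:AW} and \eqref{eq:star}, there is a solitary edge in $E(x,W)$ for each $x\in U\sm A$, and one in $E(A,y)$ for each $y\in Y\sm W$. Thus split pairs exist, and every solitary edge outside $E(A,W)$ belongs to one.

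Define the \emph{recoloring digraph} on the solitary edges by placing an arc $h\to h'$ whenever $h\ne h'$ and $\varphi(h')\in L(h)$.

\begin{lemma}\label{lem:shift}
Let $(f,g)$ be a split pair, and let $h$ be a solitary edge with $\varphi(h)\in L_0\cap L(f)$. Then the recoloring digraph has no directed path, even of length zero, from $h$ to $\{f,g\}$.
\end{lemma}

\begin{proof}
Otherwise take a shortest such path $h=h_0,\dots,h_\ell$, and let $h^*$ be the member of $\{f,g\}$ that is not on it. Give $h_i$ the color $\varphi(h_{i+1})$ for $0\le i<\ell$, and give both $f$ and $g$ the color $\varphi(h)$. Since $L_0\subseteq L(g)$, each of these edges receives a color from its list. The only new pair of equally colored edges in $H$ is the nonconflicting pair $f,g$. The color $\varphi(h^*)$ no longer occurs on $H$, so it can be given to $e$. This colors $J$, a contradiction.
\end{proof}

\subsection{The second entry of a root}

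\begin{lemma}\label{lem:many}
Every root satisfies $|Y\sm S|>d$.
\end{lemma}

\begin{proof}
Call a root \emph{small} if $|Y\sm S|\le d$. Suppose that $(v,u)$ is small, and fix a coloring $\varphi$ of $J\sm\{e\}$. By \eqref{eq:L0} and \eqref{eq:Dp},
\begin{equation}\label{eq:small}
  |L_0\sm M|\ge d(d-1)-D-p\ge(d-1)^2.
\end{equation}
Let $Q$ be the set of solitary edges with colors in $L_0$. Lemma~\ref{lem:shift} with $h=f$ shows that $Q\subseteq E(A,Y)$. Consequently, any two members of $Q$ are joined by arcs in both directions.

\smallskip
\noindent\emph{Step 1: $Q\subseteq E(A,C)$.}
Suppose that $h'\in Q\sm E(A,C)$. Either $h'\in E(A,Y\sm W)$ or $L(h')=[k]$. In both cases there are $y\in Y\sm W$ and a solitary edge $g\in E(A,y)$ such that $h'=g$ or $h'\to g$. Thus $g$ is reachable from every member of $Q$.

Choose $x\in U\sm N(y)$ and a solitary edge $f=xw$ with $w\in W$, taking $w$ low if possible. Then $(f,g)$ is a split pair. By Lemma~\ref{lem:shift}, no color of $L_0\sm M$ lies in $L(f)$. Each of these colors therefore occurs on an edge of $\NG[f]$ with no end in $Y$. Such an edge joins $N(x)\sm Y$ to $N(w)$. Since $\sum_{x'\in U}|N(x')\sm Y|\le D$, at most $D$ edges join $N(x)\sm Y$ to $U$, and at most $(\deg(w)-d)D$ join it to $N(w)\sm U$. By \eqref{eq:small},
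\[
  (d-1)^2\le(\deg(w)-d+1)D.
\]
As $D\le d-1$ and $d\ge3$, the vertex $w$ is not low. The choice of $w$ and \eqref{eq:star} now give $|W\cap S|\le d-1-D$. But $v\in W\cap S$ and $|W\cap S|\ge|W|-d\ge r-D$. Hence $D\le d-2$ and $r\le d-1$, and the last display yields $(d-1)^2\le(r+1)D\le d(d-2)$, a contradiction.

\smallskip
\noindent\emph{Step 2: every small root has $|A|=d-1$ and $|C|=d$.}
By Step~1 and \eqref{eq:small},
\[
  |A||C|\ge d(d-1)-D-p\ge(d-1)^2>d(d-2).
\]
Since $|A|\le d-1$ and $|C|\le d$, every small root has $|A|=d-1$ and $|C|\ge d-1$. Write $U=A\cup\{x\}$. Then $N(x)\cap Y=W$ and $|Y\sm W|=D$.

Suppose that $|C|=d-1$. Then equality holds in \eqref{eq:Dp}, so $(v,x)$ is a root. In particular, $\deg(x)=\Delta$ and $|N(x)\sm Y|=D$. The deficit of $(v,x)$ is therefore $(d-1)D$, which forces $D=1$. Thus $|N(x)\sm S|\le|C|+1=d$, and $(v,x)$ is small. However, the false-twin class of $x$ is $\{x\}$, whose size is not $d-1$. This contradiction proves that $|C|=d$.

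\smallskip
\noindent\emph{Step 3: the contradiction.}
We now have $C=Y\sm S$. Take $y\in Y\sm W$ and a solitary edge $g=ay$ with $a\in A$. The vertex $y$ is low, so $N(y)=A\cup\{z\}$ for some $z\notin U$. The pair $(y,a)$ is a small root, and Step~2 applied to it shows that $z$ is complete to $Y\sm S=C$.

The colors missing from $L(g)$ are those on $E(z,Y)=E(z,C)\cup E(z,Y\sm W)$. Every edge of $E(z,C)$ conflicts with every edge of $E(x,C)$, and $|E(z,Y\sm W)|\le D$. By \eqref{eq:star}, the set $E(x,C)$ contains $D+1$ solitary edges. One of them, say $f$, therefore has $\varphi(f)\in L(g)$. Since $(f,g)$ is a split pair, we can recolor $g$ with $\varphi(f)$ and give $e$ the old color of $g$. This colors $J$, a contradiction.
\end{proof}

\subsection{The second layer}

Put
\[
  S'=\{x\in V(G)\sm S: |N(x)\sm S|\le d\}.
\]
By Lemma~\ref{lem:many}, the set $A$ of any root is disjoint from $S\cup S'$. In particular,
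\begin{equation}\label{eq:layers}
  \text{no edge of $J$ joins $S$ to $S'$,}
\end{equation}
so each vertex of $S\cup S'$ meets at most $d$ edges of $J$.

Every $x\in S'$ has a low neighbor. Among the roots $(v,u)$ with $v\in N(x)$, fix one that maximizes
\[
  s=|N(u)\cap S|,
\]
and call it the \emph{root of $x$}. In the next two lemmas, $x\in S'$, all notation refers to the root of $x$, and $\varphi$ is an arbitrary coloring of $J\sm\{e\}$. Note that $x\in U\sm A$.

\begin{lemma}\label{lem:common}
We have $D+p\le d-2$, $r+p\le d-1$, and $|L_0\sm M|>rs$. Moreover, $(L_0\cap L(f))\sm M\ne\varnothing$ for every $f\in E(U\sm A,Y)\cap J$.
\end{lemma}

\begin{proof}
Since $xv\notin J$, the first inequality follows from \eqref{eq:outside}. Put
\[
  n=|N(x)\sm(S\cup Y)|,\qquad b=\sum_{x'\in U\sm\{x\}}|Y\sm N(x')|.
\]
By \eqref{eq:layers}, the vertex $x$ meets at most $d-n$ edges of $H$. Thus $|H|\le(d-n)+(d-1)\Delta-b$, that is,
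\begin{equation}\label{eq:budget}
  r+n+b+p\le d-1.
\end{equation}
This gives the second inequality. Lemma~\ref{lem:many} gives $s<r$, so $0\le s<r\le d-1$. By \eqref{eq:L0},
\begin{equation}\label{eq:free}
\begin{aligned}
  |L_0\sm M|&\ge k-r(\Delta-s)-(d-2)\\
  &=rs+d(d-1-r)+(r-1)(d-1-r)+1\\
  &>rs+d(d-1-r),
\end{aligned}
\end{equation}
which implies the third inequality.

Let $f=x'y\in J$, where $x'\in U\sm A$ and $y\in Y$. By \eqref{eq:budget} and \eqref{eq:free}, it suffices to show that at most $rs+d(n+b)$ edges of $\NG[f]\cap J$ have no end in $Y$. Each such edge has the form $y'z$ with $y'\in N(x')\sm Y$ and $z\in N(y)\sm A$. Since $|A|\ge d-1-b$, we have $|N(y)\sm A|\le r+b+1\le d$.

If $x'\ne x$, then $|N(x')\sm Y|\le b$, and there are at most $db$ such edges. Suppose that $x'=x$. At most $dn$ of the edges have $y'\notin S$. If $y'\in S$, then $z\ne x$ by \eqref{eq:layers}, which leaves at most $r+b$ choices for $z$. Also, $(y',z)$ is a root with $y'\in N(x)$, so $z$ has at most $s$ low neighbors. The total is at most $dn+s(r+b)\le rs+d(n+b)$.
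\end{proof}

\begin{lemma}\label{lem:structure}
We have $U=A\cup\{x\}$, $C=N(x)\sm S$, and $|C|=d$. Let $F$ be the set of colors of the solitary edges outside $E(A,C)$. Then $|F|\ge rd-p$, and every $w\in C$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F\cap L_w=\varnothing$ and $\deg(w)=\Delta$.
\item For each $\gamma\in L_w\sm M$, the colors of the solitary edges in $E(A,C)$ can be permuted to give a coloring of $J\sm\{e\}$ in which $\gamma$ occurs on $E(A,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a strong component of the recoloring digraph with no outgoing arc. Then
\begin{equation}\label{eq:sink}
  L(h)\sm M\subseteq\varphi(T)\qquad\text{for every }h\in T.
\end{equation}
Suppose that $T$ contains a member of a split pair $(f,g)$. Lemma~\ref{lem:common} gives a color in $(L_0\cap L(f))\sm M$. This color lies in both $L(f)$ and $L(g)$, so its solitary edge belongs to $T$. As $T$ is strongly connected, this contradicts Lemma~\ref{lem:shift}. Hence $T\subseteq E(A,W)$. If $T$ met $E(A,W\cap S)$, then by \eqref{eq:sink} it would contain every solitary edge, and thus a split pair. Therefore $T\subseteq E(A,C)$.

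For $w\in C$ we have $|N(w)\sm U|\le r$, so \eqref{eq:Z} gives $|L_w|\ge k-rd-D$. By \eqref{eq:sink} and Lemma~\ref{lem:common},
\[
  |T|\ge d(d-1)-D-p>(d-1)^2.
\]
Now $|A|\le d-1$, and $C$ is contained in $N(x)\sm S$, which has size at most $d$. It follows that $|A|=d-1$, that $C=N(x)\sm S$ has size $d$, and that $T$ meets $E(A,w)$ for every $w\in C$. Also, $|F|\ge k-p-d(d-1)=rd-p$.

Fix $w\in C$ and $h\in T\cap E(A,w)$. By \eqref{eq:sink}, $F\cap L_w=\varnothing$. Hence \eqref{eq:Z} gives $rd-p\le d|N(w)\sm U|+D$. Since $D+p<d$, we obtain $|N(w)\sm U|=r$, which proves (i).

For (ii), let $h'$ be the solitary edge of color $\gamma$. We may assume that $h'\ne h$. Then $h\to h'$ is an arc of $T$, so it lies on a directed cycle in $T$. Give each member of this cycle the color of its successor.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
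The set $V'=V(G)\sm(S\cup S')$ contains the second entry of every root, so it is nonempty. Choose $w\in V'$ with at most $d$ neighbors in $V'$. Since $w$ has more than $d$ neighbors outside $S$, it has a neighbor $x\in S'$.

We use the notation of the root of $x$ and fix a coloring $\varphi$ of $J\sm\{e\}$. By Lemma~\ref{lem:structure}, $w\in C$, and $Z=N(w)\sm U$ has size $r$. The set $A\subseteq N(w)\cap V'$ has size $d-1$, so
\begin{equation}\label{eq:one}
  |Z\cap V'|\le1.
\end{equation}
Every color of $F$ occurs on $E(Z,Y)$, by Lemma~\ref{lem:structure}(i). We shall modify $\varphi$ so that this fails.

\begin{claim}\label{cl:Z}
Let $z\in Z\sm V'$. Then $z\notin Y$. For each $y\in N(z)\cap Y$, at most $rs$ edges of $\NG[zy]\cap J$ have no end in $Y$.
\end{claim}

\noindent\emph{Proof of the claim.}
Suppose first that $z\in S$. Both assertions follow once we show that $N(z)\subseteq Y$. If this fails, then $N(z)$ splits into the two nonempty parts $N(z)\cap Y$ and $N(z)\sm Y$. Two vertices from different parts have at most $\Delta-(d-1)$ common neighbors, because one is complete to $A$ and the other has no neighbor in $A$. Take a root $(z,u_1)$. Each vertex of the part not containing $u_1$ contributes at least $d-1$ to its deficit. By \eqref{eq:Dp}, that part is a single vertex $u_2$, and $zu_2\in J$. The same argument for the root $(z,u_2)$ shows that the other part is also a single vertex. This contradicts $\deg(z)=d\ge3$.

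Suppose next that $z\in S'$. Apply Lemma~\ref{lem:structure} to the root of $z$. Since $w\in N(z)\sm S$, the second entry of that root has a false-twin class of size $d-1$ contained in $N(w)\cap V'$. As $2(d-1)>d$, this class meets $A$ and hence equals $A$. The roots of $z$ and $x$ therefore have the same $Y$ and the same $s$, and $N(z)\sm S\subseteq Y$. In particular, $z$ has no neighbor in $A$, so $z\notin Y$.

By \eqref{eq:layers}, an edge of $\NG[zy]\cap J$ with no end in $Y$ joins a low neighbor of $z$ to a vertex $z'\in N(y)\sm(A\cup\{z\})$. There are at most $r$ choices for $z'$. Each $z'$ that occurs has at most $s$ low neighbors, by the choice of the root of $z$. \hfill$\lozenge$

\begin{claim}\label{cl:move}
There are an edge $h\in E(Z,Y)\cap J$, a vertex $w'\in C$, and a color $\gamma\in L_{w'}\sm M$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi(h)\in F$, and no other edge of $E(Z,Y)$ has this color;
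\item $h$ conflicts with no edge of $E(A,w')$;
\item $\gamma$ does not occur on $\NG[h]\cap(J\sm H)$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of the claim.}
The sets $C$ and $U\cup Z$ have sizes $d$ and $\Delta$, and $G$ has no $K_{d,\Delta}$. Hence some $z\in Z$ and $w'\in C$ are nonadjacent. Choose them with $z\notin V'$ if possible.

\smallskip
\noindent\emph{Case 1: $z\notin V'$.}
By \eqref{eq:Z},
\[
  |E(Z\sm\{z\},Y)|\le(r-1)d+D<rd-p\le|F|.
\]
Thus some edge $h=zy$ with $y\in Y$ satisfies (a). By Claim~\ref{cl:Z}, $z\notin Y\cup N(w')$, which gives (b). The same claim and the inequality $|L_0\sm M|>rs$ provide a color $\gamma\in L_0\sm M$ satisfying (c).

\smallskip
\noindent\emph{Case 2: $z\in V'$.}
By \eqref{eq:one} and the choice of $z$, every vertex of $Z\sm\{z\}$ lies in $S\cup S'$ and is complete to $C$. These vertices meet at most $(r-1)d$ edges of $J$. Hence at least $d-p$ colors of $F$ occur on $E(z,Y)$ and not on $E(Z\sm\{z\},Y)$. We have $d-p>D=|Y\sm W|$, and $z$ has no neighbor in $W\cap S$. Therefore some edge $h=zy$ with $y\in C$ satisfies (a). Note that $N(y)=U\cup Z$.

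The vertex $z$ has at least $d-p>r$ neighbors in $Y$, so $z\notin W$. The other vertices of $Z$ lie outside $Y$ by Claim~\ref{cl:Z}. Thus $w'\notin U\cup Z$, and neither end of $h$ is adjacent to $w'$. This proves (b).

Every edge of $\NG[h]$ meets $U\cup Z$. By \eqref{eq:layers} and Lemma~\ref{lem:structure}, every edge of $J$ that meets $U$ lies in $H$. So (c) holds for any color that does not occur at $Z$. At most $(r-1)d+\Delta=rd+r$ colors occur at $Z$, and they include all of $F$. The set $[k]\sm L_{w'}$ contains $F$ and has size at most $rd+D$, so it has at most $D+p$ colors outside $F$. Together with $M$, we must exclude at most
\[
  rd+(r+p)+(D+p)\le rd+2d-3<rd+d(d-1)=k
\]
colors. Any remaining color can serve as $\gamma$. \hfill$\lozenge$

\medskip
Apply Lemma~\ref{lem:structure}(ii) to $w'$ and $\gamma$. The only edge of $H$ with color $\gamma$ now lies in $E(A,w')$. By (b) and (c), recoloring $h$ with $\gamma$ gives another coloring of $J\sm\{e\}$. Neither step changes $F$. We have $\gamma\notin F$ because $\gamma$ was chosen from $L_{w'}$. By (a), the color $\varphi(h)\in F$ therefore no longer occurs on $E(Z,Y)$. The new coloring violates Lemma~\ref{lem:structure}(i) at $w$, and the theorem follows.
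\end{proof}

\begin{remark}\label{rem:multi}
Let $3\le d<\Delta$, and double one edge of $K_{d,\Delta-1}$. The resulting multigraph has maximum degree $\Delta$, has no $K_{d,\Delta}$, and is $d$-degenerate with degrees counted with multiplicity. Its $d(\Delta-1)+1$ edges pairwise conflict. Thus simplicity is needed in Theorem~\ref{thm:main} whenever $d<\Delta$.
\end{remark}

\section{Characterization of the extremal multigraphs}\label{sec:extremal}

Call $K_{\Delta-1,\Delta}$ and $R_\Delta$ \emph{obstructions}, together with $K_4$ if $\Delta=3$ and $K_{2,2,2}$ if $\Delta=4$. Each obstruction has $\Delta(\Delta-1)$ pairwise conflicting edges. With Theorem~\ref{thm:HKW}, this proves the sufficiency in Theorem~\ref{thm:extremal}. The obstructions other than $K_{\Delta-1,\Delta}$ are $\Delta$-regular, so they can occur only as components.

Put $k=\Delta(\Delta-1)-1$. It remains to show that a multigraph of maximum degree at most $\Delta$ containing no obstruction has a $B$-coloring with $k$ colors. Throughout this section, $G$ is a counterexample with a spanning critical set $J$. For an edge $vu\in J$, we again write $U=N(v)$ and $Y=N(u)$.

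\subsection{Parallel edges and triangles}

\begin{lemma}\label{lem:regular}
The multigraph $G$ is simple and $\Delta$-regular.
\end{lemma}

\begin{proof}
Otherwise some vertex $v$ has at most $\Delta-1$ distinct neighbors. Take an edge $vu\in J$. By \eqref{eq:critical}, $E(U,Y)$ contains at least $\Delta(\Delta-1)$ edges of $J$, and all of them meet $U$. Hence $U$ is an independent set of $\Delta-1$ vertices of degree $\Delta$, and every edge at $U$ lies in $J$ and has its other end in $Y$. In particular, all edges at $v$ lie in $J$, so the argument applies to every $u\in U$. All vertices of $U$ therefore have neighborhood $Y$. Counting edges gives $|Y|\ge\Delta-1$. The edges between $U$ and $Y$ form $K_{\Delta-1,\Delta}$ if $|Y|=\Delta$, and $R_\Delta$ if $|Y|=\Delta-1$. Both are excluded.
\end{proof}

\begin{lemma}\label{lem:triangle}
No edge of $J$ lies in a triangle of $G$.
\end{lemma}

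\begin{proof}
Let $vu\in J$ and $T=U\cap Y$. If $|T|\ge2$, then $|U\cup Y|\le2\Delta-2$, so $U\cup Y$ spans at most $\Delta(\Delta-1)$ edges. By \eqref{eq:critical}, $|T|=2$ and every edge meeting $U\cup Y$ belongs to $E(U,Y)$. Thus $U\sm T$ is complete to $Y$, and $Y\sm T$ is complete to $U$. The two vertices of $T$ have degree $2\Delta-3$ if they are adjacent and $2\Delta-4$ otherwise. This gives $K_4$ with $\Delta=3$ or $K_{2,2,2}$ with $\Delta=4$. Hence each edge of $J$ lies in at most one triangle.

Suppose that $T=\{z\}$, and put $U'=U\sm\{z\}$ and $Y'=Y\sm\{z\}$. Then
\[
  \NG[vu]=E(U',Y')\cup E(z,U'\cup Y'),
\]
a set of size at most $(\Delta-1)^2+\Delta=k+2$. If $zv\notin J$, then $U'$ is complete to $Y'$, and the other $\Delta-1$ edges at $z$ lie in $J$ and end in $U'\cup Y'$. Since $zu\in J$ lies in only one triangle, $v$ is the only neighbor of $z$ in $Y'$. So $U'$ is complete to $Y$, which gives $K_{\Delta-1,\Delta}$. Therefore $zv\in J$, and by symmetry $zu\in J$.

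It follows that $u$ and $v$ are the only neighbors of $z$ in $U'\cup Y'$. Now $\Delta(\Delta-1)\le|E(U',Y')|+2$ forces $\Delta=3$ and $U'$ complete to $Y'$. Thus the neighbors of $u$ and $v$ outside the triangle $uvz$ are distinct and adjacent. The same argument applies to $zu$ and $zv$. Hence $G$ is the prism, with triangles $uvz$ and $u'v'z'$ and edges $uu',vv',zz'$. The classes
\[
  \{uu',vz\},\quad\{vv',u'z'\},\quad\{zz'\},\quad\{uv,v'z'\},\quad\{uz,u'v'\}
\]
form a $B$-coloring with $k=5$ colors, a contradiction.
\end{proof}

\subsection{Major edges}

For $e=vu\in J$, the sets $U$ and $Y$ are now disjoint and have size $\Delta$. A \emph{hole} of $e$ is a nonadjacent pair in $U\times Y$. Let $D(e)$ be the number of holes. As before, let $A\subseteq U$ and $W\subseteq Y$ consist of the vertices that lie in no hole, so
\[
  |A|,|W|\ge\max\{1,\Delta-D(e)\}.
\]
Call $e$ \emph{minor} if $|\NG[e]\cap J|=k+1$ and \emph{major} otherwise. Since $|\NG[e]|=\Delta^2-D(e)$,
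\begin{equation}\label{eq:holes}
  |\NG[e]\sm J|\le\Delta-D(e),
  \quad\text{with strict inequality if $e$ is major.}
\end{equation}
No vertex lies in all holes of $e$, because $G$ has no $K_{\Delta-1,\Delta}$. Hence $e$ has two disjoint holes, which we denote by $(u_1,y_1)$ and $(u_2,y_2)$. By \eqref{eq:nbhd}, no edge of $E(u_i,W)$ conflicts with an edge of $E(A,y_i)$.

\begin{lemma}\label{lem:major}
There is a major edge. The holes of any major edge are pairwise disjoint.
\end{lemma}

\begin{proof}
Take any $e\in J$. The four sets $E(u_i,W)$ and $E(A,y_i)$, $i\in\{1,2\}$, are pairwise disjoint, and by \eqref{eq:holes} at most one of them avoids $J$. So $J$ contains two nonconflicting edges. If all edges of $J$ were minor, then $J$ would induce a connected, noncomplete, $k$-regular subgraph of $\Gamma_B(G)$. As $k\ge3$, such a graph is $k$-colorable by Brooks' theorem \cite{Brooks}, a contradiction.

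Now let $e=vu$ be major, and let $u'\in U$. By \eqref{eq:holes}, there is $w\in W$ with $wu'\in J$. Since $G$ is regular, every $x\in U$ satisfies
\[
\begin{aligned}
  |Y\sm N(u')|&\le|Y\sm N(x)|+|N(x)\sm N(u')|\\
  &=|Y\sm N(x)|+|N(u')\sm N(x)|.
\end{aligned}
\]
Summing over $x\in U=N(w)$ gives $\Delta|Y\sm N(u')|\le D(e)+D(wu')\le2\Delta-1$. Thus $u'$ lies in at most one hole. By symmetry, so does each vertex of $Y$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $e=vu$ be a major edge. By \eqref{eq:holes}, we can choose $f_i\in E(u_i,W)\cap J$ and $g_i\in E(A,y_i)\cap J$ for $i\in\{1,2\}$. Since the holes of $e$ are pairwise disjoint, $f_1f_2g_1g_2$ is an induced $4$-cycle of $\Gamma_B(G)$. If all four edges were minor, a coloring of the rest of $J$ would leave at least two colors available for each. An even cycle can be colored from any lists of size two \cite{ERT}, so $J$ would have a coloring. By symmetry, we may therefore assume that $f_1$ is major.

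Let $y_0$ be the unique neighbor of $u_1$ outside $Y$. The holes of $f_1$ are the nonadjacent pairs in $U\times N(u_1)$. They are pairwise disjoint, and $y_0$ has no neighbor in $A$. Hence $A=\{u\}$, and $y_0$ is complete to $U\sm\{u\}$. It follows that $D(e)=\Delta-1$ and $W=\{v\}$. With $u_0=u$, we can extend the labeling so that $U=\{u_0,\dots,u_{\Delta-1}\}$ and
\[
  N(u_i)=\{v\}\cup\{y_j:0\le j\le\Delta-1,\ j\ne i\}.
\]
The edges $vu_0$ and $vu_1$ are major and have $\Delta-1$ holes each. By \eqref{eq:holes}, every edge $u_iy_j$ lies in $J$.

Let $z_j$ be the unique neighbor of $y_j$ outside $U$. By Lemma~\ref{lem:triangle}, it is not one of $v,y_0,\dots,y_{\Delta-1}$. For $i\ne j$, the holes of $y_ju_i$ are the $\Delta-2$ pairs $(u_\ell,y_\ell)$ with $\ell\ne i,j$, the pair $(z_j,v)$, and the pairs $(z_j,y_\ell)$ with $\ell\ne i$ and $z_\ell\ne z_j$. Thus
\begin{equation}\label{eq:crown}
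  \Delta\ge D(y_ju_i)=\Delta-1+|\{\ell\ne i:z_\ell\ne z_j\}|.
\end{equation}
Suppose that some $z_j$ differs from every other $z_\ell$. Then $D(y_ju_i)=\Delta$, and \eqref{eq:holes} gives $y_jz_j\in J$. But $y_jz_j$ lies on no $4$-cycle, so $|\NG[y_jz_j]|=2\Delta-1\le k$, contrary to \eqref{eq:critical}. Every vertex in the sequence $z_0,\dots,z_{\Delta-1}$ therefore occurs at least twice. Taking $i\ne j$ with $z_i=z_j$ in \eqref{eq:crown} now shows that the sequence is constant.

Consequently, $G$ is $K_{\Delta+1,\Delta+1}$ minus a perfect matching. Write its edges as $a_ib_j$, where $i,j\in\{0,\dots,\Delta\}$ are distinct. The edges $a_ib_j$ and $a_jb_\ell$ never conflict. If $\Delta\ge4$, the classes $\{a_ib_j,a_jb_i\}$ form a $B$-coloring with $\binom{\Delta+1}{2}\le k$ colors. If $\Delta=3$, we use the four classes $\{a_ib_j,a_jb_\ell,a_\ell b_i\}$ with
\[
  (i,j,\ell)\in\{(0,1,2),\,(0,2,3),\,(0,3,1),\,(1,3,2)\}.
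\]
In both cases $\qB(G)\le k$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Theorem~\ref{thm:main} and the cases $d\le2$ from \cite{HKW} determine $M_d(\Delta)$ for all $\Delta\ge2$ and $1\le d\le\Delta$:
\[
  M_d(\Delta)=
  \begin{cases}
    2\Delta-1,& d=2,\\
    d(\Delta-1),& d\ne2.
  \end{cases}
\]
Theorem~\ref{thm:extremal} identifies the extremal graphs when $d=\Delta\ge3$. For smaller $d$, an extremal graph need not contain $K_{d,\Delta-1}$. Examples are $K_{1,1,1,\Delta-2}$ for $d=3$ and $K_{2,2,\Delta-2}$ for $d=4$, each of which has $d(\Delta-1)$ pairwise conflicting edges.

\begin{problem}
Let $3\le d<\Delta$. Does every graph that attains the bound of Theorem~\ref{thm:main} have $d(\Delta-1)$ pairwise conflicting edges?
\end{problem}

Corollary~\ref{cor:second} does not extend to all regular graphs, as $K_5$, $K_{2,2,2}$, and $K_{3,3,3}$ show.

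\begin{problem}
Let $\Delta\ge4$. Apart from these three graphs, does every connected simple $\Delta$-regular graph $G$ with no copy of $K_{\Delta-1,\Delta}$ satisfy $\qB(G)\le(\Delta-1)^2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BRS}
J.~Baste, D.~Rautenbach, and I.~Sau,
\emph{Uniquely restricted matchings and edge colorings},
arXiv:1611.06815.

\bibitem{Brooks}
R.~L. Brooks,
\emph{On colouring the nodes of a network},
Proc. Cambridge Philos. Soc. \textbf{37} (1941), 194--197.

\bibitem{CN}
G.~J. Chang and N.~Narayanan,
\emph{Strong chromatic index of $2$-degenerate graphs},
J. Graph Theory \textbf{73} (2013), 119--126.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor,
\emph{Choosability in graphs},
Congr. Numer. \textbf{26} (1980), 125--157.

\bibitem{GMRS}
A.~Gy\'arf\'as, R.~R. Martin, M.~Ruszink\'o, and G.~N. S\'ark\"ozy,
\emph{Proper edge colorings of planar graphs with rainbow $C_4$-s},
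J. Graph Theory \textbf{107} (2024), 833--846; erratum, \textbf{113} (2026), 538--539.

\bibitem{GS}
A.~Gy\'arf\'as and G.~N. S\'ark\"ozy,
\emph{``Less'' strong chromatic indices and the $(7,4)$-conjecture},
Studia Sci. Math. Hungar. \textbf{60} (2023), 109--122.

\bibitem{HKW}
X.~Hu, J.~Kong, and Y.~Wang,
\emph{Degeneracy bounds, stability, and a sharp gap for $B$-colorings},
arXiv:2609.02845.

\bibitem{HKX}
X.~Hu, J.~Kong, and Y.~Xue,
\emph{$B$-colorings of planar graphs with $2\Delta+4$ colors},
arXiv:2612.08750.

\bibitem{Jiang}
Z.~Jiang,
\emph{B-coloring of $K_{2,t}$-free planar graphs},
arXiv:2609.12519.

\bibitem{LL}
Y.~Lin and W.~Lin,
\emph{Proving a conjecture on the upper bound of semistrong chromatic indices of graphs},
arXiv:2310.12552.

\bibitem{LYS}
Z.~Lu, Q.~Ying, and H.~Song,
\emph{$(2,\mathcal F)$-avoiding coloring and B-coloring under bipartite exclusions},
arXiv:2609.39716.

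\bibitem{MRS}
R.~R. Martin, M.~Ruszink\'o, and G.~N. S\'ark\"ozy,
\emph{Bounds for B-coloring planar and outerplanar graphs},
arXiv:2610.37497.

\bibitem{Vuolo}
A.~Vuolo,
\emph{On B-colorings in planar graphs},
arXiv:2608.09787.

\end{thebibliography}

\end{document}
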